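\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\tO}{\widetilde O}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\title{Sharp asymptotics for the number of vertices in triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

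\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the probability that exactly $q$ vertices of the binomial random graph $G(n,p)$ lie in a triangle. The formula is uniform in $0\le q\le n$ and $0<p\le n^{-2/3}\log n$, and therefore gives the upper tail for every $p$ and every $q$. This tail was previously known up to a factor $\exp(o(n^{19/20}))$, for $p=\lambda/n$. In that regime we also prove the central limit theorem for the number of edges and identify the local limit of the conditioned graph, as conjectured by Chakraborty, van der Hofstad and den Hollander. For their exponential random graph model we obtain the asymptotics of the partition function and asymptotically normal estimators.
\end{abstract}

\section{Introduction}

\subsection{Background}

A sparse random graph that is forced to have very many triangles places them in a small dense subgraph, and almost all of its vertices are unaffected; see \citet{CHH21} and \citet{GHN22}. To obtain clustering throughout the graph, \citet{CHH21} proposed to condition instead on the number $V_T(G)$ of vertices that lie in a triangle. For $G(n,p)$ with $p=\lambda/n$ and $\lambda$ fixed, they showed that $\log\PP(V_T\ge q)=-\frac13q\log q+O(q)$ when $q/\log n\to\infty$, and they remarked that their argument does not easily extend to larger $p$. The best estimate that we know of is \citet[Theorem 2.1]{CHH24}: again for $p=\lambda/n$,
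\begin{equation}\label{eq:old}
\PP(V_T\ge q)=\frac{(n)_q\,p^q}{6^{q/3}\,\Gamma(q/3+1)}\,\e^{o(n^{19/20})},
\end{equation}
where $(n)_q=n(n-1)\cdots(n-q+1)$. They used \eqref{eq:old} to construct a sparse exponential random graph with a prescribed fraction of vertices in triangles. They also conjectured a central limit theorem for the number of edges, and the form of the local limit.

Estimates with relative error $o(1)$ are known for related events. \citet{SW18} and \citet{MNPS20} obtained them for the probability of being triangle-free, and \citet{LPY26} for the probability of having exactly $k$ triangles, when $p=o(n^{-2/3})$ and $k\le(1-\varepsilon)\binom n3p^3$. \citet{MR25} estimated the probability that the set of cliques equals a given typical set. These results do not reach the upper tail of $V_T$, where the graph may have far more triangles than expected.

\subsection{Goal and innovation}

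Our goal is to replace the error in \eqref{eq:old} by $1+o(1)$ and to remove the restriction on $p$. Like Morris and Riordan, and Lintott, Perkins and Yap, we sum over the possible sets of triangles and estimate the probability that no further triangle appears. The main new idea is to compare the conditioned graph with a random structure on a \emph{different number of vertices}, for which $q$ is a typical value. A crude form of this comparison gives moment bounds under the conditioning. It takes the place of the correlation inequality that is available for lower tails. A sharp form reduces the sum to an occupancy problem that can be solved.

\subsection{Organisation}

Section~\ref{sec:main} states and proves the results on $G(n,p)$. Section~\ref{sec:ergm} applies them to exponential random graphs, and Section~\ref{sec:est} to parameter estimation. Section~\ref{sec:disc} contains a discussion and open problems.

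\section{The number of vertices in triangles}\label{sec:main}

Throughout, $G=G(n,p)$, $V_T=V_T(G)$, and limits are taken as $n\to\infty$. We write $v(F)$, $e(F)$ and $\aut(F)$ for the numbers of vertices, edges and automorphisms of a graph $F$. The results are stated in Section~\ref{sec:thms}. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:weight}--\ref{sec:large}, and its consequences in Sections~\ref{sec:tail}--\ref{sec:cond}.

\subsection{Main theorems}\label{sec:thms}

Let $P_0=\PP(V_T=0)$. By \citet{SW18} and \citet{MNPS20}, for $p=o(n^{-7/11})$,
\begin{equation}\label{eq:P0}
\log P_0=-\frac{n^3p^3}6+\frac{n^4p^5}4-\frac{7n^5p^7}{12}+\frac{n^2p^3}2-\frac{3n^4p^6}8+\frac{27n^6p^9}{16}+o(1).
\end{equation}
Let $\zeta$ be the positive solution of $\zeta=p\,\e^{-n\zeta^2}$, and put
\[
\Phi(z)=\tfrac16\zeta^3z^3+\tfrac14\zeta^5z^4+\tfrac1{24}\zeta^6z^4+\tfrac7{12}\zeta^7z^5+\tfrac{27}{16}\zeta^9z^6 .
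\]
For $q>0$, define $s>q$ and $y>0$ by
\begin{equation}\label{eq:s}
q=s(1-\e^{-y}),\qquad y=\Phi'(s).
\end{equation}
There is exactly one solution, since $s(1-\e^{-\Phi'(s)})$ increases from $0$ to $\infty$. Informally, $s$ is the number of vertices for which $q$ would be the typical value of $V_T$. Finally, put
\[
\Xi=-2\zeta sy^2+np^3sy\big(\tfrac53+2y\big)-y-2y^2-\tfrac43y^3 .
\]

\begin{thm}[Sharp asymptotics for the number of vertices in triangles]\label{thm:main}
The following hold uniformly in $0<p\le n^{-2/3}\log n$ and in integers $0\le q\le n$.
\begin{itemize}
\item[\rm(a)] If $q\le p^{-2/3}$, then, with $[z^q]$ denoting the coefficient of $z^q$,
\[
\PP(V_T=q)=(1+o(1))\,P_0\,(n)_q\,[z^q]\exp\big(\tfrac16\zeta^3z^3+\tfrac14\zeta^5z^4+\tfrac18\zeta^6z^5\big).
\]
\item[\rm(b)] If $q\ge p^{-2/3}$, then
\[
\PP(V_T=q)=(1+o(1))\,P_0\,(n)_q\,\frac{\exp\big(\Phi(s)+q-y(s-q)+\Xi\big)}{s^q\sqrt{2\pi\,(q+2y(s-q))}} .
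\]
\end{itemize}
\end{thm}

\begin{cor}[The upper tail for every $p$ and $q$]\label{cor:tail}
Let $0\le q\le n$. If $p>n^{-2/3}\log n$, then $\PP(V_T\ge q)=1-o(1)$. Otherwise, $\PP(V_T\ge q)$ is asymptotic to the sum of the expressions in Theorem~\ref{thm:main} over $q,q+1,\dots,n$. If moreover $q\ge p^{-2/3}$ and $s\ge(1+\varepsilon)n$ for a fixed $\varepsilon>0$, then
\[
\PP(V_T\ge q)\sim\frac{s-q}{s-n}\,\PP(V_T=q).
\]
\end{cor}

For constant average degree we can eliminate $s$, and so evaluate the error factor in \eqref{eq:old}.

\begin{thm}[Constant average degree]\label{thm:sparse}
Let $p=\lambda/n$. Uniformly in $p^{-2/3}\le q\le n$ and in $\lambda$ in compact subsets of $(0,\infty)$,
\[
\PP(V_T\ge q)\sim\PP(V_T=q)\sim\frac13\,\frac{(n)_q\,p^q}{6^{q/3}\,\Gamma(q/3+1)}\,\e^{\Upsilon(q)},
\]
where, with $r=(2q)^{1/3}$,
\[
\Upsilon(q)=\frac{pr^5}8+\frac{pr^4}4+\frac{p^2r^7}{64}+\frac{p^2r^6}{12}+\frac{p^3r^9}{384}-\frac{\lambda^2q}n-\frac{\lambda^3}6 .
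\]
\end{thm}

Thus, for $q\sim an$, the term $o(n^{19/20})$ in \eqref{eq:old} is asymptotic to $\frac18\lambda(2a)^{5/3}n^{2/3}$.

The next theorem settles the two conjectures in \citet[Section 5.2]{CHH24}. Define a random rooted graph $\mathcal T_{a,\lambda}$ recursively. With probability $a$, the root is completed to a triangle by two new vertices. Each of these one or three vertices is then joined to the roots of an independent Poisson$(\lambda)$ number of independent copies of $\mathcal T_{a,\lambda}$. Put
\begin{equation}\label{eq:centre}
b_n(q)=\tfrac12\lambda n+q+\frac{\lambda(2q)^{5/3}}{8n}.
\end{equation}

\begin{thm}[Edge fluctuations and local limit]\label{thm:cond}
Let $p=\lambda/n$ with $\lambda>0$ fixed, and let $q/n\to a\in(0,1]$. Conditionally on $V_T=q$, or on $V_T\ge q$:
\begin{itemize}
\item[\rm(a)] $(e(G)-b_n(q))/\sqrt{\lambda n/2}$ converges in distribution to a standard normal variable;
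\item[\rm(b)] $G$ converges locally in probability to $\mathcal T_{a,\lambda}$.
\end{itemize}
\end{thm}

\paragraph{Conventions.} In Sections~\ref{sec:weight}--\ref{sec:large} we assume that $p\le n^{-2/3}\log n$ and that $n$ is large. We put $\ell=\log(1/p)$, and write $\tO(x)$ for $O(\ell^Cx)$ with $C$ a constant. All estimates are uniform in $p$ and $q$. We often use that
\begin{equation}\label{eq:sizes}
n=O(\ell^{3/2}p^{-3/2}),\qquad np^2=\tO(p^{1/2}),\qquad \zeta=p-np^3+\tO(p^2).
\end{equation}

\subsection{The weight of a core}\label{sec:weight}

A \emph{core} is a graph that is a union of triangles. Let $H(G)$ be the union of all triangles of $G$, so that $V_T=v(H(G))$, and let $R(G)$ be the set of remaining edges. For a core $H\subseteq K_n$, put $W(H)=\PP(H(G)=H)$. A \emph{cherry} is a pair of adjacent edges, and the cherry $\{uw,wv\}$ lies \emph{over} the pair $uv$.

\begin{dfn}[Constraint systems]
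A \emph{system} $\cF=(S,\cP)$ consists of a set $S$ of edges of $K_n$ and a set $\cP$ of cherries of $K_n$, each lying over an edge in $S$. It is \emph{$K$-bounded} if each vertex lies in at most $K$ members of $S$ and each edge lies in at most $K$ members of $\cP$. We let $\cE(\cF)$ be the set of triangle-free graphs on $[n]$ that contain no member of $S$ or $\cP$, and put $\Psi(\cF)=\PP(G\in\cE(\cF))$.
\end{dfn}

For a core $H$, let $\cF_H=(S_H,\cP_H)$, where $S_H$ consists of the pairs at distance $1$ or $2$ in $H$, and $\cP_H$ of all cherries over edges of $H$. Then $H(G)=H$ if and only if $H\subseteq G$ and $G-E(H)\in\cE(\cF_H)$. Hence
\begin{equation}\label{eq:W}
W(H)=\Big(\frac p{1-p}\Big)^{e(H)}\Psi(\cF_H),
\end{equation}
and, given $H(G)=H$, the graph $R(G)$ is distributed as $G$ conditioned on $\cE(\cF_H)$. The events $\cE(\cF)$ are decreasing. By the inequality of \citet{H60}, for every set $D$ of edges,
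\begin{equation}\label{eq:harris}
\PP\big(D\subseteq R(G)\mid H(G)=H\big)\le p^{|D|}.
\end{equation}
By the same inequality, adding $i$ edges and $j$ cherries to a system multiplies $\Psi$ by at least
\begin{equation}\label{eq:harris2}
(1-p)^i(1-p^2)^j .
\end{equation}

We compute $\Psi$ by imposing constraints one at a time, in the spirit of \citet{BS89} and \citet{W06}. Put $m_\cF(f)=\PP(f\in G\mid G\in\cE(\cF))$. For $f\notin S$, let $k_\cF(f)$ be the number of edges $g\notin S$ with $\{f,g\}\in\cP$. Let $\cF/f$ be obtained by adding $f$ and these edges $g$ to $S$, and all cherries over $f$ to $\cP$. A graph containing $f$ lies in $\cE(\cF)$ if and only if deleting $f$ gives a member of $\cE(\cF/f)$. Therefore, for $g\ne f$,
\begin{equation}\label{eq:rec}
\frac{m_\cF(f)}{1-m_\cF(f)}=\frac p{1-p}\,\frac{\Psi(\cF/f)}{\Psi(S\cup\{f\},\cP)},\qquad
\PP\big(f,g\in G\mid G\in\cE(\cF)\big)=m_\cF(f)\,m_{\cF/f}(g).
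\end{equation}

\begin{lem}[Edge marginals]\label{lem:marg}
If $\cF$ is $\tO(1)$-bounded and $f\notin S$, then
\[
m_\cF(f)=\zeta\big(1-p\,k_\cF(f)+\tO(p^{3/2})\big).
\]
\end{lem}

\begin{proof}
Suppose that, in every $\tO(1)$-bounded system, all edges outside $S$ have marginal $\zeta(1+\tO(\eta))$. This holds for $\eta=1$, because marginals are at most $p$.

If $\cF$ is $K$-bounded, then $\cF/f$ is $(2K+1)$-bounded. Pass from $(S\cup\{f\},\cP)$ to $\cF/f$ one constraint at a time. Each of the $k_\cF(f)$ new edges multiplies $\Psi$ by $1-\zeta(1+\tO(\eta))$. None of the $n-2$ cherries over $f$ belongs to $\cP$, since $f\notin S$. Only $O(K)$ of them contain a forbidden edge, and these leave $\Psi$ unchanged. By the second identity in \eqref{eq:rec}, each of the others multiplies $\Psi$ by $1-\zeta^2(1+\tO(\eta))$. Also, $(1-m_\cF(f))/(1-p)=1+\tO(p\eta+p^{3/2})$. The first identity in \eqref{eq:rec} now gives
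\[
m_\cF(f)=p\,\e^{-n\zeta^2}\exp\big(-p\,k_\cF(f)+\tO(p^{1/2}\eta+p^{3/2})\big).
\]
Recall that $p\,\e^{-n\zeta^2}=\zeta$, and apply this with $\eta=1$, $p^{1/2}$ and $p$ in turn.
\end{proof}

Let $t(H)$, $c(H)$ and $d(H)$ be the numbers of triangles, cherries and pairs at distance exactly $2$ in a graph $H$, and put
\[
\xi(H)=-\zeta\,d(H)+np^3\big(e(H)+c(H)-t(H)\big)+2p^3e(H)^2 .
\]
For $p=o(n^{-2/3})$ and the configurations that are typical in the lower tail, a formula of the following kind appears in \citet[Section 3]{LPY26}.

\begin{lem}[Weight of a core]\label{lem:weight}
If the core $H\subseteq K_n$ has maximum degree $\tO(1)$, then
\[
W(H)=P_0\,\zeta^{e(H)}\exp\big(\xi(H)+\tO(p^{1/2})\big).
\]
\end{lem}

\begin{proof}
We drop the argument $H$ from $e,t,c,d$. Start from the empty system, for which $\Psi=P_0$, and forbid the $e+d=\tO(n)$ edges of $S_H$ one by one. By Lemma~\ref{lem:marg}, this multiplies $\Psi$ by $\exp(-\zeta(e+d)+\tO(np^2))$.

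Let $\cG$ be the graph whose vertices are the edges of $K_n$ outside $S_H$, and whose edges are the cherries in $\cP_H$ that avoid $S_H$. Only these cherries remain to be forbidden. The degree of $uw$ in $\cG$ is at most $\deg_H(u)+\deg_H(w)$. Equality holds except for the $\tO(n)$ pairs within distance $3$ in $H$. A triangle of $\cG$ consists of three edges that join one vertex to a triangle of $H$. Hence, up to errors $\tO(n)$,
\[
e(\cG)=ne,\qquad c(\cG)=\sum_{u<w}\binom{\deg_H(u)+\deg_H(w)}2=nc+2e^2,\qquad t(\cG)=nt .
\]
Adding an edge $\{f,g\}$ of $\cG$ to the current system $\cF$ multiplies $\Psi$ by
\[
1-\zeta^2\big(1-p(k+k')+\tO(p^{3/2})\big),\qquad k=k_\cF(f),\quad k'=k_{\cF/f}(g).
\]
Here $k$ counts the earlier edges of $\cG$ at $f$, and $k'$ counts the earlier edges $\{g,h\}$ for which $\{f,h\}$ is not an earlier edge. The cherry over $f$ that contains $g$ does not contribute to $k'$, because its other edge lies in $H$. So the sum of $k+k'$ over all steps is $c(\cG)-t(\cG)$. By \eqref{eq:sizes},
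\[
\log\frac{\Psi(\cF_H)}{P_0}=-\zeta(e+d)-n\zeta^2e+p^3(nc+2e^2-nt)+\tO(p^{1/2}).
\]
Insert this in \eqref{eq:W}, and use $\log\frac p{1-p}-\zeta-n\zeta^2=\log\zeta+np^3+\tO(p^2)$.
\end{proof}

\subsection{Domination by a larger random graph}

Call two triangles of a core equivalent if they are linked by a chain of triangles in which consecutive ones share an edge. The union of an equivalence class is a \emph{block}. The blocks partition the edges of the core. A block $B$ can be built by adding triangles that each share an edge with an earlier one, and every new vertex then brings two new edges. Thus $e(B)\ge2v(B)-3$. Equality holds exactly for \emph{$2$-trees}, the graphs obtained from a triangle by repeatedly joining a new vertex to both ends of an edge.

\begin{dfn}[Good cores]
A core is \emph{good} if each block has fewer than $24$ vertices and each vertex lies in at most $\ell^4$ blocks.
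\end{dfn}

\begin{lem}[Domination]\label{lem:dom}
Let $3\le q\le n$, $s_0=(4q)^{1/3}/p$ and $N_0=q+s_0$. Conditionally on $V_T=q$:
\begin{itemize}
\item[\rm(i)] for every graph $F$, the expected number of copies of $F$ in $H(G)$ is at most
\[
p^{-8}N_0^{v(F)}(2p)^{e(F)}/\aut(F);
\]
\item[\rm(ii)] $H(G)$ is good with probability $1-\tO(p)$.
\end{itemize}
\end{lem}

\begin{proof}
Put $w_j=\PP(V_T=j)/(n)_j$, so that $j!\,w_j$ is the probability that $H(G)$ has a given vertex set of size $j$. By \eqref{eq:W} and \eqref{eq:harris2}, adding a disjoint triangle to any core multiplies $W$ by at least $p^3(1-p^2)^{3n}\ge p^3/2$. A core on $j$ vertices has at most $j/3$ components. Double counting gives $\binom j3(j-3)!\,w_{j-3}\,p^3/2\le\frac j3\,j!\,w_j$, and hence
\begin{equation}\label{eq:three}
w_{j-3}\le s_0^3\,w_j\qquad(3\le j\le q).
\end{equation}
We prove the lemma by induction on $q$, together with
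\begin{equation}\label{eq:one}
w_{j-1}\le p^{-4}w_j\qquad(4\le j\le q),
\end{equation}
which is vacuous for $q=3$. Assume \eqref{eq:one}. Using it at most twice, with \eqref{eq:three} and $w_1=w_2=0$, we get
\begin{equation}\label{eq:ratio}
w_{q-i}\le p^{-8}s_0^i\,w_q\qquad(0\le i\le q).
\end{equation}

\emph{Proof of (i).} Write $v=v(F)$, and fix a copy of $F$ inside $[q]$. Suppose that $F\subseteq G$ and that $H(G)$ has vertex set $[q]$. Put $G'=G-E(F)$. The vertex set of $H(G')$ is $[q]\setminus(I\cup J)$ for some $I\subseteq V(F)$ and $J\subseteq[q]\setminus V(F)$. Each vertex in $J$ is joined to both ends of an edge of $F$. These $2|J|$ edges are distinct and lie in $R(G')$. By \eqref{eq:harris}, the probability that all this happens for given $I,J$ of sizes $i,j$ is at most
\[
\Big(\frac p{1-p}\Big)^{e(F)}\big(e(F)p^2\big)^j\,(q-i-j)!\,w_{q-i-j}.
\]
Sum over $I$, $J$ and the $(q)_v/\aut(F)$ copies, and divide by $q!\,w_q$. Since $(q)_v\binom{q-v}j(q-i-j)!/q!\le q^{v-i}/j!$, it follows from \eqref{eq:ratio} that the expectation is at most
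\[
\frac{p^{-8}}{\aut(F)}\Big(\frac p{1-p}\Big)^{e(F)}\sum_{i}\binom viq^{v-i}s_0^i\sum_j\frac{(e(F)p^2s_0)^j}{j!}
=\frac{p^{-8}N_0^v}{\aut(F)}\Big(\frac{p\,\e^{p^2s_0}}{1-p}\Big)^{e(F)} .
\]
As $p^2s_0=o(1)$, this proves (i).

\emph{Proof of (ii).} We have $N_0=O(\ell^{3/2}p^{-3/2})$. A block with at least $24$ vertices contains a graph with $24$ vertices and $45$ edges. By (i), this has probability $\tO(p^{-8-36+45})=\tO(p)$. A vertex in $k=\lceil\ell^4\rceil$ blocks lies in $k$ triangles that are otherwise disjoint. This has probability at most $p^{-8}N_0(8N_0^2p^3)^k/k!=o(p)$.

\emph{Induction step.} Let $q<n$. For each good core on $[q]$, join $q+1$ to both ends of its lexicographically first edge. This map is injective, and it adds $\tO(1)$ edges and at most $2n$ cherries to $\cF_H$. So it multiplies $W$ by at least $p^2/2$. By (ii), $(q+1)!\,w_{q+1}\ge\frac14p^2\,q!\,w_q$. Since $4n\le p^{-2}$, this gives \eqref{eq:one} for $q+1$.
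\end{proof}

\subsection{Few vertices in triangles: proof of Theorem~\ref{thm:main}(a)}

The cases $q\le2$ are trivial, so let $3\le q\le p^{-2/3}$. Then $N_0=O(p^{-11/9})$. Two triangles that share an edge form a \emph{diamond}, and two that share exactly one vertex form a \emph{bowtie}.

Building a connected core $C$ one triangle at a time shows that $e(C)\ge\frac32(v(C)-1)$. It also shows that, if $v(C)\ge40$, then $C$ contains a connected core on $40$ or $41$ vertices. By Lemma~\ref{lem:dom}(i), with conditional probability $1-O(p)$ the core $H(G)$ has no such component and does not contain $81$ disjoint diamonds.

If $H$ has $q$ vertices and all its components have fewer than $40$ vertices, then $\xi(H)=O(pq)=o(1)$. Lemma~\ref{lem:weight} therefore gives
\[
\PP(V_T=q)\sim P_0\,(n)_q\,\Sigma,\qquad\Sigma=\sum_{(x_C)}\prod_C\frac1{x_C!}\Big(\frac{\zeta^{e(C)}}{\aut(C)}\Big)^{x_C}.
\]
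Here $C$ runs over the isomorphism types of connected cores with fewer than $40$ vertices, and $\sum_Cv(C)x_C=q$. Terms with more than $80$ diamonds contribute $o(\Sigma)$.

Fix a type $C$ other than the triangle, the diamond and the bowtie. Consider the terms with $x_C\ge1$ and at most $80$ diamonds. If $v(C)\ge6$, write $v(C)=3i+4j$ with $i,j\ge0$ and $i+j\ge2$, and replace one copy of $C$ by $i$ triangles and $j$ diamonds. The ratio of the old term to the new one is
\[
O\big(p^{e(C)-3i-5j}q^i\big)=O\big(p^{5i/6+j-3/2}\big)=O(p^{1/6}).
\]
If $v(C)$ is $4$ or $5$, replace one copy of $C$ by a diamond or a bowtie. This saves at least one edge, so the ratio is $O(pq)=o(1)$. For fixed $C$ the replacement is injective, so these terms contribute $o(\Sigma)$. The terms that use only triangles, diamonds and bowties add up to the coefficient in the theorem.\qed

\subsection{A saddle-point estimate}

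Until the end of Section~\ref{sec:large}, let $p^{-2/3}\le q\le n$ and put $\kappa=s-q=s\e^{-y}$. If $s\ge2p^{-3/2}$, then $y\ge1$ and $s\le2n$. With \eqref{eq:s} and \eqref{eq:sizes}, this gives
\begin{equation}\label{eq:sy}
s=O(\ell^{3/2}p^{-3/2}),\qquad y=\tfrac12p^3s^2\big(1+\tO(p^{1/2})\big)=O(\ell^3),\qquad y\kappa\le q\le sy\le q(1+y).
\end{equation}
In particular $p^3q^2=O(y^3)$. Since $pq^{5/3}\ge p^{-1/9}$, it follows that $qy\to\infty$.

Let $\cB$ be the set of isomorphism types of blocks with fewer than $24$ vertices, and put
\[
\nu_B=\frac{\zeta^{e(B)}}{\aut(B)},\qquad\Phi_*(z)=\sum_{B\in\cB}\nu_Bz^{v(B)} .
\]
The blocks with $e(B)\le\frac32v(B)$ are $K_4$ and the $2$-trees on at most six vertices. There are $\binom v2(2v-3)^{v-4}$ labelled $2$-trees on $v$ vertices \citep{BP69}, that is, $1,6,70,1215$ for $v=3,4,5,6$. So these blocks contribute exactly $\Phi$. Every other term of $\Phi_*(z)$ is $\tO(p^{1/2})$ for $z=O(s)$. Consequently, for $z=s+O(1)$,
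\begin{equation}\label{eq:star}
\Phi_*(z)=\Phi(s)+y(z-s)+o(1),\qquad z\Phi_*'(z)=sy+\tO(1),\qquad z\Phi_*''(z)=\tO(1).
\end{equation}
With $\stir Mq$ denoting the Stirling numbers of the second kind, define
\[
A=\sum_{M\ge q}\stir Mq\,[z^M]\e^{\Phi_*(z)} .
\]

\begin{lem}[Occupancy sum]\label{lem:saddle}
$\displaystyle A\sim\frac{\exp(\Phi(s)+q-y\kappa)}{s^q\sqrt{2\pi(q+2y\kappa)}}$.
\end{lem}

\begin{proof}
By passing to subsequences, we may assume that $\kappa$ is bounded or tends to infinity.

\emph{Bounded $\kappa$.} Inclusion--exclusion gives $q!\,A=\sum_k(-1)^k\binom qk\e^{\Phi_*(q-k)}$, and the partial sums are alternately upper and lower bounds. We have $q\e^{-y}=\kappa+o(1)$. So, by \eqref{eq:star}, the $k$th term equals $\e^{\Phi(s)-y\kappa}\big((-\kappa)^k/k!+o(1)\big)$ for fixed $k$. Hence $q!\,A\sim\e^{\Phi(s)-y\kappa-\kappa}$. The claim follows from Stirling's formula, $s^q\sim q^q\e^\kappa$ and $y\kappa=o(q)$.

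\emph{Diverging $\kappa$.} Take independent variables $X,Y_1,\dots,Y_q$, where $\EE z^X=\e^{\Phi_*(sz)-\Phi_*(s)}$ and $\PP(Y_j=k)=(1-j/s)(j/s)^{k-1}$ for $k\ge1$. Put $Y=X-\sum_jY_j$. From $\sum_M\stir Mqz^{-M}=\prod_{j=1}^q(z-j)^{-1}$ for $|z|>q$, and from Stirling's formula,
\begin{equation}\label{eq:AY}
A=\frac{\e^{\Phi_*(s)}\,\PP(Y=0)}{\prod_{j=1}^q(s-j)},\qquad\prod_{j=1}^q(s-j)=\frac{\Gamma(s)}{\Gamma(\kappa)}\sim\sqrt{\kappa/s}\;s^q\,\e^{y\kappa-q}.
\end{equation}
The variable $X$ has mean $sy+o(1)$ and variance $(3+o(1))sy$. The variable $Y_j$ has mean $s/(s-j)$ and variance $v_j=js/(s-j)^2$. Comparison with integrals gives $\sum_j\EE Y_j=sy+O(q/\kappa)$ and $\sum_jv_j=sq/\kappa-sy+O(sq/\kappa^2)$. Thus
\[
\sigma^2:=\operatorname{Var}Y\sim\frac s\kappa(q+2y\kappa)\asymp\frac{sq}\kappa,\qquad\EE Y=o(\sigma).
\]
By \eqref{eq:AY}, it suffices to show that $\PP(Y=0)\sim(2\pi\sigma^2)^{-1/2}$.

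Let $\varphi$ be the characteristic function of $Y$. The variable $Y+q$ is compound Poisson, with jumps $v(B)$ at rate $\nu_Bs^{v(B)}$ and jumps $-k$ at rate $\sum_j(j/s)^k/k$. Since $\sum_kk^2(j/s)^k\le2v_js/\kappa$, the third absolute moment of the jump measure is $O(\sigma^2s/\kappa)$. Hence
\[
\varphi(t)=\exp\big(\mathrm it\,\EE Y-\tfrac12\sigma^2t^2(1+O(|t|s/\kappa))\big).
\]
Moreover, $(s/(\kappa\sigma))^2\asymp1/q+1/\kappa\to0$. For a small constant $\varepsilon>0$, dominated convergence now shows that the integral of $\varphi$ over $|t|\le\varepsilon\kappa/s$ is asymptotic to $\sqrt{2\pi}/\sigma$.

On the remaining range $\varepsilon\kappa/s\le|t|\le\pi$ we use
\[
|\varphi(t)|\le\exp\big(-\tfrac14q(1-\cos3t)\big)\prod_{j=1}^q\big(1+2v_j(1-\cos t)\big)^{-1/2}.
\]
If $y\le1$, then $\kappa\asymp s$, the $v_j$ are bounded, and $\sum_jv_j\ge q^2/(2s)\asymp qy\to\infty$. So the product is uniformly $o(1)$, while the first factor has integral $O(q^{-1/2})=O(1/\sigma)$. If $y>1$, then $\kappa<s/\e$, and the last $\lfloor\kappa\rfloor$ of the $v_j$ are of order $(s/\kappa)^2$. For some constant $\varepsilon'>0$, the integral is then at most
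\[
\frac{2\kappa}s\int_\varepsilon^\infty(1+\varepsilon'u^2)^{-\lfloor\kappa\rfloor/2}\,\mathrm du=o(\sqrt\kappa/s).
\]
In both cases this range contributes $o(1/\sigma)$, and Fourier inversion completes the proof.
\end{proof}

\subsection{Short cycles}

We need the probability that a bipartite configuration model has no short cycles, when their expected number may diverge. We use the switching method, which \citet{MWW04} applied to this question for regular graphs.

Consider two classes of nodes, called \emph{points} and \emph{boxes}. The points carry $M$ \emph{corners} in total, and the boxes carry $M$ \emph{slots}. Each node carries at least one and at most $\tO(1)$ of them. A bijection $\pi$ from corners to slots defines a bipartite multigraph. For a set $U$ of points, a \emph{$U$-cycle} is a cycle of length $2$, $4$ or $6$ whose points all lie in $U$. Let $M_U$ be the number of ordered pairs of distinct corners of a common point in $U$, and $M_2$ the number of ordered pairs of distinct slots of a common box.

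\begin{lem}[Absence of short cycles]\label{lem:cycles}
If $M\ge p^{-2/3}$ and $\pi$ is uniform, then the probability that there is no $U$-cycle is
\[
\exp\Big(-\sum_{j=1}^3\frac1{2j}\Big(\frac{M_2M_U}{M^2}\Big)^j+o(1)\Big).
\]
\end{lem}

\begin{proof}
Regard a potential $U$-cycle $\gamma$ as a set of corner--slot pairs, and give it weight $M^{-|\gamma|}$. Those through one given node have total weight $\tO(1/M)$, and those through two given nodes have total weight $\tO(1/M^2)$. The total weight $\mu=\tO(1)$ of all potential $U$-cycles equals the sum in the statement, up to $\tO(1/M)$.

Let $\cC_k$ be the set of bijections that have exactly $k$ $U$-cycles, no two of which share a node. The union of two intersecting cycles has more edges than nodes, so such a pair occurs with probability $\tO(1/M)$. By Markov's inequality, the sets $\cC_k$ with $k\le M^{1/4}$ therefore have total probability $1-o(1)$.

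Let $\gamma=\{(x_i,z_i)\}_i$ be a $U$-cycle of $\pi$, listed in a fixed order. A \emph{switching} chooses distinct pairs $(x_i',z_i')$ in $\pi\setminus\gamma$, and replaces $(x_i,z_i),(x_i',z_i')$ by $(x_i,z_i'),(x_i',z_i)$ for each $i$. The result $\pi'$ and the set $\gamma$ determine the switching. Give it weight $M^{-|\gamma|}$. For $1\le k\le M^{1/4}$, we count the weight of the switchings from $\cC_k$ to $\cC_{k-1}$ in two ways.

\emph{The weight leaving $\pi\in\cC_k$ is $k(1-\tO(k/M))$.} It is at most $k$. For all but a fraction $\tO(k/M)$ of the choices, the chosen edges are at distance more than $10$ from each other and from the $k$ cycles. Suppose that a $U$-cycle of $\pi'$ then uses a new edge. One end of that edge is an end of a chosen edge. Follow the cycle from there to the next new edge. By the distance condition, we arrive at the other end of the same chosen edge. So the chosen edge lay on a $U$-cycle of $\pi$, a contradiction. Thus $\pi'\in\cC_{k-1}$.

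\emph{The weight entering $\pi'\in\cC_{k-1}$ is $\mu-\tO(k/M)$.} It is at most $\mu$. Outside a set of $\gamma$ of weight $\tO(k/M)$, the nodes of $\gamma$ are at distance more than $10$ in $\pi'$ from each other and from the $k-1$ cycles. Undoing the switching then deletes two edges $vv^1,vv^2$ at each node $v$ of $\gamma$. Each inserted edge joins two different sets of the form $\{v,v^1,v^2\}$. A new $U$-cycle therefore uses at least two inserted edges. Between consecutive ones it follows an old path of length at most $4$ with both ends in one set $\{v,v^1,v^2\}$. Unless both inserted edges belong to $\gamma$, this path and the deleted edges at $v$ contain a $U$-cycle of $\pi'$ through $v$, which is impossible. So $\gamma$ is the only new $U$-cycle, and $\pi\in\cC_k$.

It follows that $k|\cC_k|=(\mu+\tO(M^{-3/4}))|\cC_{k-1}|$. Summing over $k\le M^{1/4}$ gives $M!=\e^{\mu+o(1)}|\cC_0|$.
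\end{proof}

\subsection{Many vertices in triangles: proof of Theorem~\ref{thm:main}(b)}\label{sec:large}

\paragraph{Step 1: A Poisson model.}
Take $N=\lceil s\rceil$ boxes. For each $B\in\cB$ and each map $f\colon V(B)\to[N]$, take an independent Poisson$(\nu_B)$ number of points $(B,f)$. Write $\omega$ for the resulting configuration and $\QQ$ for its law. In this section, expectations refer to $\QQ$. The vertices of $B$ are the corners of the point, and $f$ places them in boxes. Let $M$ be the total number of corners. Let $H(\omega)$ be the union of the images of the blocks, with loops removed and parallel edges merged. The \emph{incidence graph} has one edge for each corner, joining its point to its box.

Let $\cV$ be the event that exactly $q$ boxes are occupied, and $\cD$ the event that no box has more than $\ell^4$ corners. Call $\omega$ \emph{proper} if all maps are injective, the images are edge-disjoint, and each triangle of $H(\omega)$ lies within one image. In that case the images are the blocks of $H(\omega)$. So, for every good core $H\subseteq K_N$,
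\[
\QQ\big(\omega\text{ is proper},\ H(\omega)=H\big)=\e^{-\Phi_*(N)}\zeta^{e(H)}.
\]
Given the number and types of the points, the corners are placed independently and uniformly. Hence $\QQ(\cV)=\e^{-\Phi_*(N)}(N)_qA$. A graph on $q$ vertices has $(n)_q/(N)_q$ times as many copies in $K_n$ as in $K_N$. With $\xi=\xi(H(\omega))$, Lemmas~\ref{lem:weight} and~\ref{lem:dom}(ii) now give
\begin{equation}\label{eq:transfer}
\PP(V_T=q)\sim P_0\,(n)_q\,A\;\frac{\EE\big[\e^{\xi};\ \cV\cap\cD\cap\{\text{proper}\}\big]}{\QQ(\cV)} .
\end{equation}
By Lemma~\ref{lem:saddle}, it remains to show that the fraction is $\e^{\Xi+o(1)}$.

We first note that
\begin{equation}\label{eq:VD}
\QQ(\cV)\ge\e^{-O(\ell^3)},\qquad\QQ(\cD^c)\le\e^{-\ell^4}.
\end{equation}
The first bound follows from Lemma~\ref{lem:saddle}, \eqref{eq:star} and $\log(N)_q\ge\int_0^q\log(s-u)\,\mathrm du=q\log s+y\kappa-q$. The second holds because the number of points that meet a given box is Poisson with mean at most $\Phi_*'(N)=O(\ell^3)$.

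\paragraph{Step 2: The mean of $\xi$.}
With sums running over the points of $\omega$, put
\[
e'=\sum e(B),\qquad t'=\sum t(B),\qquad c'=L+\sum c(B),\qquad d'=L+\sum d(B).
\]
Here $L$ is the sum, over unordered pairs of corners of different points in a common box, of the product of their degrees in their blocks. These quantities count the edges, triangles, cherries and pairs at distance $2$ of $H(\omega)$ correctly, except near cycles of length at most $8$ in the incidence graph. On $\cD$, each such cycle causes an error $\tO(1)$. The expected number of cycles of length $2j$ is at most $(N\Phi_*''(N))^j=\tO(1)$. The event $\cD^c$ is negligible, by \eqref{eq:VD} and the Cauchy--Schwarz inequality. We may therefore compute $\EE\xi$ up to $o(1)$ from the primed quantities.

Put $u=\frac14\zeta^5s^4=\tO(p^{-1})$. The expected number of diamonds among the points is $u+\tO(1)$. The expected number of points that are neither triangles nor diamonds is $\tO(p^{-1/2})$. Thus $\EE e'=sy+u+\tO(p^{-1/2})$ and $\EE L=2(\EE e')^2/N$, which gives
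\begin{align*}
\EE d'&=2sy^2+(1+4y)u+\tO(p^{-1/2}),&\EE c'&=sy+2sy^2+\tO(p^{-1}),\\
\EE t'&=\tfrac13sy+\tO(p^{-1}),&\EE[(e')^2]&=s^2y^2+\tO(p^{-5/2}).
\end{align*}
By \eqref{eq:sy}, $\zeta u=y^2+\tO(p^{1/2})$ and $2p^3s^2y^2=4y^3+\tO(p^{1/2})$. Hence
\begin{equation}\label{eq:mean}
\EE\xi=-2\zeta sy^2-y^2+np^3sy\big(\tfrac53+2y\big)+o(1).
\end{equation}

\paragraph{Step 3: Concentration.}
Let $g(\omega)$ be bounded in absolute value by a fixed polynomial in $M$. Suppose that deleting a point from a configuration in $\cD$ changes $g$ by at most $K=\tO(1)$. Since $\cD$ is closed under deletion, the function
\[
\hat g(\omega)=\min_{\omega'\in\cD}\big(g(\omega')+K\|\omega-\omega'\|_1\big)
\]
agrees with $g$ on $\cD$. It is $K$-Lipschitz everywhere, and $\EE\hat g=\EE g+o(1)$ by \eqref{eq:VD}. If $h$ is $K$-Lipschitz and $X,X'$ are independent Poisson$(\nu)$ variables, then Jensen's inequality and symmetry give
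\[
\EE\e^{\tau(h(X)-\EE h(X))}\le\EE\cosh\big(\tau K(X-X')\big)=\e^{2\nu(\cosh(\tau K)-1)} .
\]
Applying this to one coordinate of $\omega$ at a time, we get
\begin{equation}\label{eq:conc}
\EE\e^{\tau(\hat g-\EE\hat g)}\le\exp\big(2\tau^2K^2\Phi_*(N)\big)\qquad(|\tau|K\le1).
\end{equation}
Note that $\Phi_*(N)=\tO(q)=\tO(p^{-3/2})$.

For $g=\xi$ we may take $K=\tO(p)$. With $\tau=\pm p^{-1/5}$, the right-hand side of \eqref{eq:conc} is bounded. Hence the event $|\hat\xi-\EE\hat\xi|>p^{1/10}$ contributes $O(\e^{-\ell^{10}})$ to $\EE\e^{|\hat\xi-\EE\hat\xi|}$. It follows that
\begin{equation}\label{eq:pull}
\EE\big[\e^{\xi};\ \cV\cap\cD\cap\{\text{proper}\}\big]=\e^{\EE\xi+o(1)}\Big(\QQ\big(\cV\cap\cD\cap\{\text{proper}\}\big)+O(\e^{-\ell^{10}})\Big).
\end{equation}

\paragraph{Step 4: The probability of being proper.}
Let $U_1$ be the set of all points, and $U_2$ the set of points whose block is a triangle. If the incidence graph has no $U_1$-cycle, then $\omega$ is proper. If $\omega$ is proper, then there is no $U_2$-cycle.

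Give each box as many slots as it contains corners. For $U\in\{U_1,U_2\}$,
\[
\EE M=sy+\tO(1),\qquad\EE M_2=sy^2+\tO(1),\qquad\EE M_U=2sy\big(1+\tO(p^{1/2})\big).
\]
By \eqref{eq:conc}, each of these variables is within $\tO(\sqrt q)$ of its mean on $\cD$, apart from an event of probability $O(\e^{-\ell^{10}})$. Outside that event, $M_2M_U/M^2=2y+\tO(p^{1/3})$.

Condition on the number and types of the points and on the number of corners in each box. These data determine $\cV$, $\cD$, $M$, $M_2$ and $M_U$. Given them, the incidence graph arises from a uniform bijection. Since $M\ge q$ on $\cV$, Lemma~\ref{lem:cycles} applies, and gives the same answer for $U_1$ and $U_2$. Therefore
\[
\QQ\big(\cV\cap\cD\cap\{\text{proper}\}\big)=\exp\big(-y-y^2-\tfrac43y^3+o(1)\big)\,\QQ(\cV\cap\cD)+O(\e^{-\ell^{10}}).
\]
By \eqref{eq:VD}, $\QQ(\cV\cap\cD)\sim\QQ(\cV)$, and the main term is at least $\e^{-O(\ell^9)}$. So the error terms here and in \eqref{eq:pull} are negligible. With \eqref{eq:mean}, this shows that the fraction in \eqref{eq:transfer} is $\e^{\Xi+o(1)}$.\qed

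\subsection{The upper tail: proofs of Corollary~\ref{cor:tail} and Theorem~\ref{thm:sparse}}\label{sec:tail}

The function $J_q(z)=\Phi(z)-\int_0^q\log(z-u)\,\mathrm du$ is convex on $(q,\infty)$. By \eqref{eq:s} it is minimal at $s$, and
\begin{equation}\label{eq:J}
\min J_q=\Phi(s)+q-y(s-q)-q\log s,\qquad\frac{\mathrm d}{\mathrm dq}\min J_q=-\log(s-q).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
For $p\ge n^{-2/3}\log n$, a given vertex has degree less than $np/2$ with probability $o(1/n)$. Otherwise, its neighbourhood spans no edge with probability at most $\e^{-n^2p^3/9}=o(1/n)$. This proves the first claim. The second follows from the uniformity in Theorem~\ref{thm:main}.

For the third, note that $s$ and $q/s$ both increase with $q$. Hence, when $q$ increases by at most $1$, both $s$ and $y$ change by a factor $1+O(1/q)$, and $s-q=s\e^{-y}$ changes by a factor $1+\tO(1/q)$. The terms of $\Xi$ are $\tO(1+pq)$, so $\Xi$ changes by $o(1)$. By \eqref{eq:J}, uniformly in $p^{-2/3}\le q\le n$,
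\[
\frac{\PP(V_T=q+1)}{\PP(V_T=q)}=(1+o(1))\rho(q),\qquad\rho(q)=\frac{n-q}{s-q}.
\]
If $s\ge(1+\varepsilon)n$, then $\rho(q+i)\le1/(1+\varepsilon)$ for $0\le i\le n-q$, and $\rho(q+i)=\rho(q)+o(1)$ when $i$ is bounded. Summation gives the factor $1/(1-\rho(q))=(s-q)/(s-n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Put $\eta=\zeta r^2/2=O(n^{-1/3})$ and $\delta=\zeta r/2=O(n^{-2/3})$. For $|h|\le1$, expanding the logarithm in $J_q$ gives
\[
J_q(r\e^h/\zeta)=q\log\frac\zeta r+q\Big[\frac{\e^{3h}}3-h+\frac\eta2\e^{-h}+\frac{\eta^2}6\e^{-2h}+\frac{\eta^3}{12}\e^{-3h}+\delta\e^{4h}\Big]+O(n^{-1/3}).
\]
The bracket is uniformly convex in $h$, and its derivative at $h=\eta/6$ is $O(n^{-2/3})$. Hence $s\sim r/\zeta$, and evaluating the bracket at $\eta/6$ gives its minimum up to $O(n^{-4/3})$. Thus
\[
\min J_q=q\log\frac\zeta r+q\Big[\frac13+\frac\eta2+\frac{\eta^2}8+\frac{\eta^3}{24}+\delta+\frac23\delta\eta\Big]+o(1).
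\]
We have $q\log\zeta=q\log p-\lambda^2q/n+o(1)$, and inside the bracket $\zeta$ may be replaced by $p$. Moreover, $y=O(n^{-1/3})$, $\Xi=o(1)$, $q+2y(s-q)\sim3q$ and $P_0\sim\e^{-\lambda^3/6}$. Theorem~\ref{thm:main}(b) becomes
\[
\PP(V_T=q)\sim(n)_q\,p^q\,\frac{r^{-q}\e^{q/3}}{\sqrt{6\pi q}}\,\e^{\Upsilon(q)},
\]
which is the claimed expression by Stirling's formula. Since $s/n\to\infty$, Corollary~\ref{cor:tail} gives $\PP(V_T\ge q)\sim\PP(V_T=q)$.
\end{proof}

\subsection{The conditioned graph: proof of Theorem~\ref{thm:cond}}\label{sec:cond}

By Theorem~\ref{thm:sparse}, the two conditional laws have total variation distance $o(1)$. We condition on $V_T=q$.

(a) We tilt the edge probability, as in \citet[Section 2.5]{CHH24}. With $p_t=p\e^t/(1-p+p\e^t)$,
\[
\EE\big[\e^{te(G)}\mid V_T=q\big]=(1-p+p\e^t)^{\binom n2}\,\frac{\PP_{p_t}(V_T=q)}{\PP_p(V_T=q)} .
\]
Let $t=\tau/\sqrt n$ with $\tau\in\mathbb R$ fixed. The logarithm of the first factor is $\frac12\lambda nt+\frac14\lambda\tau^2+o(1)$. By Theorem~\ref{thm:sparse}, the logarithm of the second is $t(q+pr^5/8)+o(1)$, because all other terms of $\Upsilon$ change by $O(|t|n^{1/3})$. So the moment generating function of $(e(G)-b_n(q))/\sqrt n$ converges to $\e^{\lambda\tau^2/4}$.

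(b) Now $N_0=O(n^{4/3})$. By Lemma~\ref{lem:dom}(i), the probability that $H(G)$ contains $k$ disjoint bowties or $k$ disjoint diamonds is at most $p^{-8}(Cn^{2/3})^k/k!$, for a constant $C$. So, with probability $1-o(1)$, the core is good and every family of disjoint bowties and diamonds has size $O(n^{2/3})$. A vertex of the core whose component is not a triangle lies in a bowtie or a diamond. It is therefore within distance $2$ of a fixed maximal family. Hence there are only $\tO(n^{2/3})$ such vertices.

Fix any sequence of cores $H$ with these properties. Given $H(G)=H$, the graph $G$ is distributed as $H\cup G'$, where $G'=G(n,p)$ is conditioned on $\cE(\cF_H)$. Since $|S_H|=O(n)$, this event has probability bounded away from $0$, by \eqref{eq:harris2}. It thus suffices to prove local convergence in probability when $G'$ is not conditioned.

Explore $H\cup G'$ to a fixed depth from two independent uniform roots. Each explored vertex has asymptotically a Poisson$(\lambda)$ number of new $G'$-neighbours, chosen uniformly among the undiscovered vertices. Each root and each such neighbour lies in a new triangle component of $H$ with probability $a+o(1)$, and outside $H$ with probability $1-a+o(1)$. The probability of any further edge between discovered vertices is $o(1)$. So the two neighbourhoods converge to those of independent copies of $\mathcal T_{a,\lambda}$. By Chebyshev's inequality, the fraction of vertices with any given neighbourhood converges in probability to the required limit.\qed

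\section{Exponential random graph models}\label{sec:ergm}

\subsection{Results for exponential random graphs}

Fix $\lambda>0$ and $\theta\in\mathbb R$, and let $p=\lambda/n$ and $\beta=\frac13+\theta/\log n$. The linearly tilted model of \citet{CHH24} is given by $\mathrm d\PP_\beta/\mathrm d\PP=n^{\beta V_T}/Z_n(\beta)$. They proved that $\log Z_n(\beta)=n\Lambda(a^\star)+o(n^{19/20})$, where $a^\star\in(0,1)$ maximises the strictly concave function
\[
\Lambda(a)=a\big(\theta+\log\lambda-\tfrac23\big)-(1-a)\log(1-a)-\tfrac13a\log(2a).
\]
Put $F_n(a)=n\Lambda(a)+\Upsilon(an)$, let $a_n$ maximise $F_n$ on $[0,1]$, and let
\[
\sigma_\star^2=-\frac1{\Lambda''(a^\star)}=\frac{3a^\star(1-a^\star)}{1+2a^\star}.
\]

\begin{thm}[Partition function and fluctuations]\label{thm:ergm}
We have $Z_n(\beta)\sim(1+2a^\star)^{-1/2}\,\e^{F_n(a_n)}$. Under $\PP_\beta$,
\[
\Big(\frac{V_T-a_nn}{\sigma_\star\sqrt n},\ \frac{e(G)-b_n(V_T)}{\sqrt{\lambda n/2}}\Big)
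\]
converges in distribution to a pair $(\chi_1,\chi_2)$ of independent standard normal variables.
\end{thm}

\subsection{Linear tilting: proof of Theorem~\ref{thm:ergm}}

By Theorem~\ref{thm:sparse} and Stirling's formula, uniformly for $a=q/n$ in compact subsets of $(0,1)$,
\[
n^{\beta q}\,\PP(V_T=q)\sim\frac{\e^{F_n(a)}}{\sqrt{6\pi na(1-a)}} .
\]
For every $q$, the left-hand side is at most $\e^{n\Lambda(q/n)+o(n)}$; when $q<p^{-2/3}$, it suffices to bound the probability by $1$. So only a small neighbourhood of $a^\star$ contributes to $Z_n(\beta)$. There $F_n''=n\Lambda''+O(n^{2/3})$, and $a_n\to a^\star$. Laplace's method gives the asymptotics of $Z_n(\beta)$ and the limit of the first coordinate. Given $V_T=q$, the laws $\PP_\beta$ and $\PP$ coincide. Theorem~\ref{thm:cond}(a) holds along every sequence with $q/n\to a^\star$, so the joint convergence follows.\qed

\section{Parameter estimation in exponential random graphs}\label{sec:est}

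Write $\hat a=V_T/n$. \citet[Section 4]{CHH24} showed that $\hat\lambda=2(e(G)-V_T)/n$ is a consistent estimator of $\lambda$. By \eqref{eq:centre} and Theorem~\ref{thm:ergm}, it has a systematic error of order $n^{-1/3}$, which exceeds its fluctuations. The following estimators remove this error:
\[
\tilde\lambda=\frac{\hat\lambda}{1+\frac14(2\hat a)^{5/3}n^{-1/3}},\qquad
\tilde\theta=\log\frac{(2\hat a)^{1/3}}{\tilde\lambda(1-\hat a)}-\frac5{12}\tilde\lambda(2\hat a)^{2/3}n^{-1/3}.
\]
They are well defined with probability $1-o(1)$.

\begin{thm}[Asymptotically normal estimators]
Under $\PP_\beta$, the vector $\sqrt n\,(\tilde\lambda-\lambda,\tilde\theta-\theta)$ converges in distribution to $\big(\sqrt{2\lambda}\,\chi_2,\ \chi_1/\sigma_\star-\sqrt{2/\lambda}\,\chi_2\big)$.
\end{thm}

\begin{proof}
By \eqref{eq:centre}, $\tilde\lambda-\lambda=(2+o(1))(e(G)-b_n(V_T))/n$. The equation $F_n'(a_n)=0$ reads
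\[
\theta=\log\frac{(2a_n)^{1/3}}{\lambda(1-a_n)}-\frac5{12}\lambda(2a_n)^{2/3}n^{-1/3}+O(n^{-2/3}).
\]
Subtract this from $\tilde\theta$, expand to first order in $\hat a-a_n$ and $\tilde\lambda-\lambda$, and apply Theorem~\ref{thm:ergm}.
\end{proof}

\section{Discussion and open problems}\label{sec:disc}

\subsection{Discussion of the main results}

The estimate \eqref{eq:old} counts disjoint triangles. For $p=\lambda/n$ and $q$ of order $n$, the leading correction comes from bowties. When $p$ reaches order $n^{-2/3}$, overlaps affect the exponential rate itself. Indeed, if $p=cn^{-2/3}$ and $q/n\to a\in(0,1]$, then Theorem~\ref{thm:main}(b) gives
\[
\frac1n\log\PP(V_T=q)\to\frac{c^3}6(x^3-1)-\frac{c^3x^2}2(x-a)-a\log x-(1-a)\log(1-a),
\]
where $x>0$ solves $x(1-\e^{-c^3x^2/2})=a$.

The proof of Theorem~\ref{thm:main} does not use \eqref{eq:P0}, which therefore provides a check on the constants. For the probabilities to sum to $1$, one expects $\log P_0+\Phi(s)+\Xi=o(1)$ at $s=n$. Expanding $\zeta/p$ in powers of $np^2$ in this relation reproduces all six terms of \eqref{eq:P0}.

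\subsection{Open problems}

For $p>n^{-2/3}\log n$ the upper tail is trivial, but we have not determined the small probabilities $\PP(V_T=q)$ with $q<n$. This lower-tail problem includes triangle-freeness at $p$ of order $n^{-1/2}$, where the iteration in Lemma~\ref{lem:marg} no longer gains a power of $p$. It would also be interesting to treat larger cliques, and the number of edges in triangles, which \citet{CHH24} proposed as an alternative statistic.

\begin{thebibliography}{99}

\bibitem[Beineke and Pippert(1969)]{BP69}
Beineke, L.W. and Pippert, R.E. (1969). The number of labeled $k$-dimensional trees. \emph{J. Combin. Theory} \textbf{6} 200--205.

\bibitem[Boppana and Spencer(1989)]{BS89}
Boppana, R. and Spencer, J. (1989). A useful elementary correlation inequality. \emph{J. Combin. Theory Ser. A} \textbf{50} 305--307.

\bibitem[Chakraborty, van der Hofstad and den Hollander(2021)]{CHH21}
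Chakraborty, S., van der Hofstad, R. and den Hollander, F. (2021). Sparse random graphs with many triangles. arXiv:2112.06526.

\bibitem[Chakraborty, van der Hofstad and den Hollander(2024)]{CHH24}
Chakraborty, S., van der Hofstad, R. and den Hollander, F. (2024). Tame sparse exponential random graphs. arXiv:2406.17390.

\bibitem[Ganguly, Hiesmayr and Nam(2022)]{GHN22}
Ganguly, S., Hiesmayr, E. and Nam, K. (2022). Upper tail behavior of the number of triangles in random graphs with constant average degree. arXiv:2202.06916.

\bibitem[Harris(1960)]{H60}
Harris, T.E. (1960). A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} \textbf{56} 13--20.

\bibitem[Lintott, Perkins and Yap(2026)]{LPY26}
Lintott, J., Perkins, W. and Yap, C. (2026). Local large deviations for triangles in sparse random graphs. arXiv:2609.21890.

\bibitem[McKay, Wormald and Wysocka(2004)]{MWW04}
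McKay, B.D., Wormald, N.C. and Wysocka, B. (2004). Short cycles in random regular graphs. \emph{Electron. J. Combin.} \textbf{11} R66.

\bibitem[Morris and Riordan(2025)]{MR25}
Morris, R. and Riordan, O. (2025). Random cliques in random graphs revisited. arXiv:2504.00964.

\bibitem[Mousset, Noever, Panagiotou and Samotij(2020)]{MNPS20}
Mousset, F., Noever, A., Panagiotou, K. and Samotij, W. (2020). On the probability of nonexistence in binomial subsets. \emph{Ann. Probab.} \textbf{48} 493--525.

\bibitem[Stark and Wormald(2018)]{SW18}
Stark, D. and Wormald, N. (2018). The probability of non-existence of a subgraph in a moderately sparse random graph. \emph{Combin. Probab. Comput.} \textbf{27} 672--715.

\bibitem[Weitz(2006)]{W06}
Weitz, D. (2006). Counting independent sets up to the tree threshold. In \emph{Proc. 38th ACM Symposium on Theory of Computing} 140--149.

\end{thebibliography}

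\end{document}
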